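\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\def\rmlabel{\upshape({\itshape \roman*\,})}
\def\alabel{\upshape({\itshape \alph*\,})}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\begin{document}

\title[Tight Hamiltonian cycles in $4$-uniform hypergraphs]{A short proof of the pair degree
theorem for tight Hamiltonian cycles in $4$-uniform hypergraphs}
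\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05C65. Secondary: 05C45}
\keywords{Hamiltonian cycles, hypergraphs, minimum degree, blow-ups}

\begin{abstract}
Polcyn, Reiher, R\"odl, Ruci\'nski, Schacht, and Sch\"ulke proved that minimum pair degree
$(5/9+o(1))n^2/2$ forces a tight Hamiltonian cycle in a $4$-uniform hypergraph on $n$ vertices.
We give a short and self-contained proof, which uses no absorbing path, no reservoir, and no
form of regularity.
\end{abstract}

\maketitle

\section{Introduction}

Several Dirac-type thresholds for tight Hamiltonian cycles are now known. Beyond the codegree
case, their proofs are long or rest on general embedding theorems with long proofs. Here we
derive one of these thresholds from classical tools in a few pages.

\subsection{Background and main result}

By a theorem of Dirac~\cite{Dirac}, minimum degree $n/2$ forces a Hamiltonian cycle in a graph
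on $n\ge 3$ vertices. Katona and Kierstead~\cite{KK} asked for analogues in $k$-uniform
hypergraphs. A \emph{tight Hamiltonian cycle} of such a hypergraph~$H$ is an arrangement of all
its vertices around a circle in which each interval of $k$ vertices is an edge. We write
$\delta_j(H)$ for the largest integer $d$ such that any $j$ vertices lie together in at least
$d$ edges. The case $j=k-1$ was settled asymptotically by R\"odl, Ruci\'nski, and
Szemer\'edi~\cite{RRS}.

\begin{theorem}[R\"odl, Ruci\'nski, and Szemer\'edi, 2008]
	Let $k\ge 3$ and $\alpha>0$. If $n$ is sufficiently large, then
	$\delta_{k-1}(H)\ge(\frac12+\alpha)n$ forces a tight Hamiltonian cycle in a $k$-uniform
	hypergraph $H$ on $n$ vertices.\qed
\end{theorem}

For $j=k-2$ the critical density is $5/9$. This was shown for $k=3$ by Reiher, R\"odl,
Ruci\'nski, Schacht, and Szemer\'edi~\cite{RRRSS}, following work of Cooley and
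Mycroft~\cite{CM} on almost spanning cycles. Our subject is the case $k=4$, which is the main
result of~\cite{PRRRSS}.

\begin{theorem}[Polcyn, Reiher, R\"odl, Ruci\'nski, Schacht, and Sch\"ulke, 2020]\label{thm:main}
	Let $\alpha>0$ and let $n$ be sufficiently large in terms of $\alpha$. If a $4$-uniform
	hypergraph $H$ on $n$ vertices satisfies $\delta_2(H)\ge(\frac59+\alpha)\frac{n^2}2$, then
	$H$ has a tight Hamiltonian cycle.
\end{theorem}

An example of Han and Zhao~\cite{HZ} shows that $5/9$ cannot be lowered. Take a set $X$ of
about $2n/3$ vertices and, as edges, all $4$-sets $e$ with $|e\cap X|\ne2$. All pair degrees
are at least $(\frac59-o(1))\frac{n^2}2$. Along a tight cycle $|e\cap X|$ is always at most~$1$
or always at least~$3$, so $X$ occupies at most a quarter or at least three quarters of the cycle.

The proof in~\cite{PRRRSS} uses absorption and builds on the connecting and covering arguments
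of~\cite{RRRSS}. The theorem was extended to all $k$ by Polcyn, Reiher, R\"odl, and
Sch\"ulke~\cite{PRRS} and, using hypergraph regularity, by Lang and
Sanhueza-Matamala~\cite{LS22}. The latter authors later deduced it from their hypergraph
bandwidth theorem~\cite{LSband}, whose proof replaces regularity and absorption by covers with
blow-ups. For thresholds with $j<k-2$ obtained within their framework we refer
to~\cite{LSV,LWZZ}.

\subsection{Overview and organisation}

Almost all subhypergraphs of $H$ of a large constant order $s$ inherit the degree condition.
The \emph{cover lemma} (Proposition~\ref{prop:cover}) covers most of $H$ by disjoint blow-ups
of such subhypergraphs, called blocks. The \emph{connecting lemma}
(Proposition~\ref{prop:con}) joins any two blocks by a short path through any prescribed
vertex. We use it to link the blocks cyclically, placing one uncovered vertex on each
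connection. These paths take only a few vertices from each block, and the \emph{filling lemma}
(Proposition~\ref{prop:fill}) picks up the rest.

The closest earlier work is~\cite{LSband}. The plan of covering by blow-ups of small
subhypergraphs is due to Lang~\cite{Lang} and was developed for connected structures
in~\cite{ILMPS,LSband,LSblow}. Connections that borrow vertices from the blow-ups, while
avoiding the overused ones, appear in~\cite{LSblow}. The results of~\cite{LSband} are far more
general than Theorem~\ref{thm:main}. Our proof is shorter because of the following four steps,
which we have not seen in this context.
\begin{enumerate}[label=\alabel]
	\item We work with ordered edges, changing one coordinate at a time. One component contains
	more than half of them and is therefore invariant under permuting the coordinates
	(Lemma~\ref{lem:core}\,\ref{it:sym}). This controls both the order in which a walk arrives
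	at an edge and its length modulo four. It replaces the switchers and arcs
	of~\cite{LS22,LSband}.
	\item This component is preserved when the number of vertices is doubled
	(Lemma~\ref{lem:core}\,\ref{it:double}). Hence one random $s$-tuple connects two blocks, and
	the consistency condition and the passage to directed hypergraphs in~\cite{LSband} are not
	needed.
	\item The blocks are chosen greedily with the help of a potential function, so no
	quasirandom tuples occur.
	\item Since the uncovered vertices lie on the connections, we never need an exact cover by
	blow-ups, or blow-ups with exceptional clusters.
\end{enumerate}

Section~\ref{sec:prelim} states the four classical results we quote and proves two simple
lemmata. The connecting, filling, and cover lemmata are proved in
Sections~\ref{sec:con}\,--\,\ref{sec:cover} and combined in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

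\subsection{Notation}
From now on hypergraphs are $4$-uniform. A \emph{walk} in a hypergraph~$R$ is a sequence of at
least four vertices in which any four consecutive terms form an edge. It is a \emph{path} if
its terms are distinct. It leads \emph{from} the quadruple of its first four terms \emph{to}
the quadruple of its last four terms. For distinct vertices $u$, $v$ the \emph{link} $R_{uv}$
is the graph on $V(R)$ whose edges are the pairs $xy$ with $uvxy\in E(R)$.

A \emph{box} is a product $Q=Y_1\times\dots\times Y_r$ of nonempty sets, its \emph{sides}. We
write $V(Q)$ for the union of the sides and call $Q$ an \emph{$m$-box} if all sides have
size~$m$.

Let $H=(V,E)$ be a hypergraph. The \emph{pattern} of a tuple $\bx\in V^r$ is the hypergraph
$H(\bx)$ on $[r]=\{1,\dots,r\}$ in which $ijkl$ is an edge if $x_ix_jx_kx_l\in E$. Tuples may
have repeated entries, and $H(\bx,\by)$ is the pattern of the concatenation of $\bx$ and~$\by$.
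The following is immediate from the definitions.

\begin{fact}\label{fact:lift}
	Suppose that all elements of a box $Y_1\times\dots\times Y_r\subseteq V^r$ have the same
	pattern~$F$. If $i_1\dots i_p$ is a walk in $F$, then any distinct vertices
	$v_1\in Y_{i_1},\dots,v_p\in Y_{i_p}$ form a path in $H$.\qed
\end{fact}

\subsection{Classical tools}
Our main tool is a theorem of Erd\H os~\cite{Erdos}.

\begin{theorem}[Erd\H os]\label{thm:box}
	For all $r,m\in\mathbb N$ and $\gamma>0$ there is $m_0$ with the following property. If
	$X_1,\dots,X_r$ are finite sets of size at least $m_0$, then every subset of
	$X_1\times\dots\times X_r$ of density at least $\gamma$ contains an $m$-box.\qed
\end{theorem}

This is usually stated for disjoint sets of equal size. Our version follows by passing to
disjoint copies of random $m_0$-subsets of the $X_i$. We also use the following results.
\begin{itemize}
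	\item \emph{The Erd\H os--Gallai theorem}~\cite{EG}. A graph of average degree greater than
	$d\ge0$ contains a path with more than $d$ edges.
	\item \emph{McDiarmid's inequality}~\cite{McD}. If $f$ is a function of at most $r$
	independent random variables, each of which affects $f$ by at most $c$, then
	$\mathbb P(f\le\mathbb Ef-t)\le\exp(-2t^2/(rc^2))$ for all $t>0$.
	\item \emph{Farkas' lemma} (see~\cite{Sch}). A vector $b\in\mathbb R^s$ is a nonnegative
	combination of $a_1,\dots,a_p\in\mathbb R^s$ if $w\cdot b\ge0$ holds for every $w$ with
	$w\cdot a_1,\dots,w\cdot a_p\ge0$.
\end{itemize}

\subsection{Largest components of dense graphs}
The number $5/9$ enters through the next lemma. Statements of this kind are known
from~\cite{CM,RRRSS,LS22}, and we include the proof.

\begin{lemma}\label{lem:graph}
	Let $G$ and $G'$ be graphs on the same $r$ vertices, each with more than $5r^2/18$ edges,
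	and let $C$ and $C'$ be their components with the most vertices. Then
	\begin{enumerate}[label=\rmlabel]
		\item\label{it:big} $C$ has more than $2r/3$ vertices and more than half of the edges of $G$,
		\item\label{it:match} $C$ is not bipartite and has a matching with more than $5r/18$ edges,
		\item\label{it:meet} and $C$ and $C'$ have a common edge.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Some component of $G$ has average degree greater than $5r/9$. It has more than $r/2$
	vertices, so it is $C$. Bipartite graphs on at most $r$ vertices have average degree at
	most $r/2$, so $C$ is not bipartite. Taking every other edge of the path given by the
	Erd\H os--Gallai theorem completes the proof of~\ref{it:match}.

	Let $C$ and $C'$ have $(1-\xi)r$ and $(1-\xi')r$ vertices. Counting the edges of $G$ gives
	$(1-\xi)^2+\xi^2>5/9$, and as $\xi<1/2$ this means $\xi<1/3$. At most
	$\xi^2r^2/2<r^2/18$ edges lie outside $C$, and~\ref{it:big} follows. Likewise $\xi'<1/3$.

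	Finally, the set $V(C)^2\cup V(C')^2$ of ordered pairs has size at most
	\[
		\bigl((1-\xi)^2+(1-\xi')^2-(1-\xi-\xi')^2\bigr)r^2=(1-2\xi\xi')r^2\,,
	\]
	while $(\xi-\xi')^2<1/9$ yields
	\[
		2e(C)+2e(C')>\bigl(\tfrac{10}9-\xi^2-\xi'^2\bigr)r^2>(1-2\xi\xi')r^2\,.
	\]
	This proves~\ref{it:meet}.
\end{proof}

\subsection{Rich patterns}
A hypergraph $R$ on $r\ge4$ vertices is \emph{rich} if $\delta_2(R)>5r^2/18$. Then
Lemma~\ref{lem:graph} applies to its links, and we write $C_{uv}(R)$ for the largest component
of~$R_{uv}$. The following assumptions are in force for the rest of the article.

\begin{setup}\label{setup}
	Let $\alpha>0$. Choose an integer $s$ sufficiently large in terms of $\alpha$, then $m$
	sufficiently large in terms of $s$, and let $n$ be sufficiently large in terms of $m$. Put
	\[
		L=s^5\qquad\text{and}\qquad\eta=s^{-9}\,.
	\]
	Let $H=(V,E)$ be a hypergraph with $|V|=n$ and $\delta_2(H)\ge(\frac59+\alpha)\frac{n^2}2$.
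\end{setup}

As in~\cite{Lang,LSband}, random samples inherit the degree condition.

\begin{lemma}\label{lem:sample}
	Given Setup~\ref{setup}, let $s\le r\le 2s$ and let $\bx\in V^r$ be uniformly random. Then
	$H(\bx)$ is rich with probability at least $1-\eta$, even if the value of $x_r$ is prescribed.
\end{lemma}

\begin{proof}
	Prescribe $x_r$ and fix distinct $i,j\in[r]$. The event $x_i=x_j$ has probability $1/n$.
	Condition on distinct values of $x_i$ and $x_j$, take $r-3$ indices outside $\{i,j,r\}$,
	and let $f$ count the pairs $kl$ of these indices with $x_ix_jx_kx_l\in E$. Then
	\[
		\mathbb Ef\ge\Bigl(\frac59+\alpha\Bigr)\binom{r-3}2\ge\Bigl(\frac5{18}+\frac\alpha4\Bigr)r^2
	\]
	and each entry affects $f$ by at most $r$. McDiarmid's inequality gives
	$\mathbb P(f\le5r^2/18)\le\exp(-\alpha^2r/8)$. So $H(\bx)$ fails to be rich with probability
	at most $r^2\bigl(1/n+\exp(-\alpha^2r/8)\bigr)\le\eta$.
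\end{proof}

\section{Connecting lemma}\label{sec:con}

We first study connectivity within a rich hypergraph and then transfer it to $H$.

\subsection{The core of a rich hypergraph}
An \emph{ordered edge} of a hypergraph $R$ is a quadruple $(a,b,c,d)$ with $abcd\in E(R)$. Let
$\Gamma(R)$ be the graph on the ordered edges in which two of them are adjacent if they differ
in exactly one coordinate. A \emph{chain} is a sequence of ordered edges in which consecutive
terms are equal or adjacent.

If $e$ and $f$ are equal or adjacent, then any four consecutive entries of the concatenation
$ef$ form the underlying set of $e$ or of $f$. Therefore, \emph{writing out the terms of a
chain one after another produces a walk in $R$}.

\begin{lemma}\label{lem:core}
	Let $R$ be a rich hypergraph on $r$ vertices.
	\begin{enumerate}[label=\rmlabel]
		\item\label{it:conn} All quadruples $(u,v,x,y)$ with $xy\in E(C_{uv}(R))$ lie in one
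		component of $\Gamma(R)$. We call its vertex set the \emph{core} of $R$ and denote it
		by $K(R)$.
		\item\label{it:sym} The core is invariant under permutations of the four coordinates.
		\item\label{it:double} If $R$ is a subhypergraph of a rich hypergraph $R'$ on $2r$
		vertices, then $K(R)\subseteq K(R')$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Fix $(u,v)$. As $C_{uv}(R)$ is connected and not bipartite, its bipartite double cover is
	connected. The edges of this cover are the ordered pairs $(x,y)$ with $xy\in E(C_{uv}(R))$,
	and two of them meet if they agree in a coordinate. So the corresponding quadruples
	$(u,v,x,y)$ lie in a single component of $\Gamma(R)$. By
	Lemma~\ref{lem:graph}\,\ref{it:meet} this component stays the same when we change one of
	$u$ and $v$. Such changes lead from any ordered pair of distinct vertices to any other, and
	\ref{it:conn} follows.

	By Lemma~\ref{lem:graph}\,\ref{it:big} the core contains more than half of all ordered
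	edges. It is therefore mapped to itself by every automorphism of $\Gamma(R)$, which
	gives~\ref{it:sym}.

	For~\ref{it:double} take distinct $u,v\in V(R)$. The connected subgraph $C_{uv}(R)$ of
	$R'_{uv}$ has more than $2r/3$ vertices, while $C_{uv}(R')$ misses fewer than $2r/3$
	vertices of $R'$. Thus $C_{uv}(R)\subseteq C_{uv}(R')$. So $K(R)$ meets $K(R')$, and it is
	connected in $\Gamma(R')$.
\end{proof}

\subsection{Connecting two blocks}

\begin{dfn}\label{dfn:block}
	Given Setup~\ref{setup}, a tuple $\bx\in V^s$ is \emph{connectable} if $H(\bx)$ is rich and
	$H(\bx,\by)$ is rich for at least $\frac9{10}n^s$ tuples $\by\in V^s$.

	A \emph{block} is an $m$-box $Q=V_1\times\dots\times V_s\subseteq V^s$ with pairwise
	disjoint sides whose elements are connectable and all have the same pattern $R$. For
	$e=(a,b,c,d)\in K(R)$ the quadruples in $V_a\times V_b\times V_c\times V_d$ are the
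	\emph{ports} of $Q$ of \emph{type} $e$.
\end{dfn}

\begin{prop}[Connecting lemma]\label{prop:con}
	Given Setup~\ref{setup}, let $Q$ and $Q'$ be blocks, possibly equal. Let $X\subseteq V$ have
	size at most $n/(10s)$ and contain at most half of each side of $Q$ and of $Q'$. Then for
	every $z\in X$ there is a path $P$ from a port of $Q$ to a port of $Q'$ with
	$8\le|V(P)|\le L$ and $V(P)\cap X=\{z\}$.
\end{prop}

\begin{proof}
	Consider any $\bx\in Q$ and $\bx'\in Q'$ avoiding $X$. By connectability and
	Lemma~\ref{lem:sample}, a proportion of at least $1-\frac3{10}-2\eta\ge\frac12$ of all
	$\by\in V^s$ avoid $X$ and make the four patterns
	\[
		H(\bx,\by)\,,\qquad H(\by,\bx')\,,\qquad H(\by)\,,\qquad\text{and}\qquad H(\by,z)
	\]
	rich. Classify all triples $(\bx,\by,\bx')$ obtained in this way by the pattern
	$H(\bx,\by,\bx',z)$. The number of classes is bounded in terms of $s$, and each of the $3s$
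	coordinates ranges over a set of size at least $m/2$. So by Theorem~\ref{thm:box} the
	largest class contains an $L$-box~$B$. Its sides avoid $X$, and all elements of
	$B\times\{z\}$ have the same pattern $F$.

	Write $V(F)=I\cup J\cup I'\cup\{*\}$ according to the positions of $\bx$, $\by$, $\bx'$,
	and~$z$. Lemma~\ref{lem:core}\,\ref{it:double} yields
	\[
		K(F[I])\subseteq K(F[I\cup J])\supseteq K(F[J])\subseteq K(F[J\cup I'])\supseteq K(F[I'])\,,
	\]
	so these five cores lie in one component of $\Gamma(F-*)$.

	Take distinct $u,v\in J$. Since $F[J\cup\{*\}]$ is rich, the link of $u$ and $*$ has more
	than $5s^2/18$ edges inside $J$. By Lemma~\ref{lem:graph}\,\ref{it:meet} one of them, say
	$ab$, belongs to $C_{uv}(F[J])$. Thus $g=(u,v,a,b)$ lies in $K(F[J])$ and is adjacent in
	$\Gamma(F)$ to $g^*=(u,*,a,b)$.

	Pick $e\in K(F[I])$ and $e'\in K(F[I'])$. Joining each of them to $g$ by a shortest path of
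	the graph $\Gamma(F-*)$ we get a chain
	\[
		e,\dots,g,g^*,g,\dots,e'
	\]
	with at least three and at most $2(3s)^4$ terms. Written out, it is a walk in $F$ with at
	most $8(3s)^4\le L$ vertices which visits $*$ exactly once. As the sides of $B$ have
	size~$L$, we can greedily choose distinct vertices as in Fact~\ref{fact:lift}, applied to
	$B\times\{z\}$. They form the desired path.
\end{proof}

The exchange of $v$ for $*$ along a common link edge is the same device as the first part of
the absorbers in~\cite{RRRSS,PRRRSS}.

\section{Filling lemma}\label{sec:fill}

A block that has lost a few vertices can still be traversed between any two ports, either
quickly or completely.

\begin{prop}[Filling lemma]\label{prop:fill}
	Given Setup~\ref{setup}, let $Q$ be a block, let $W\subseteq V(Q)$ satisfy
	$|V(Q)\setminus W|\le m/20$, and let $p$, $p'$ be disjoint ports of $Q$ inside $W$. Then
	$H[W]$ contains
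	\begin{enumerate}[label=\rmlabel]
		\item\label{it:short} a path from $p$ to $p'$ with at most $L$ vertices
		\item\label{it:long} and a path from $p$ to $p'$ with vertex set $W$.
	\end{enumerate}
\end{prop}

The proof rests on a statement about perfect matchings in blow-ups. Its first step adapts a
duality argument from~\cite{AFHRRS} (see also~\cite{LS22}), and the rounding follows the
lattice method of~\cite{KM,Lang}. We write $\one_x$ for the indicator vector of a vertex $x$
and $\one_e$ for that of the underlying set of an ordered edge $e$.

\begin{lemma}\label{lem:sum}
	Given Setup~\ref{setup}, let $R$ be a rich hypergraph on $[s]$ with core $K$. Every integer
	vector $b\in[0.91m,m]^s$ whose coordinate sum is divisible by four is a sum of vectors
	$\one_e$ with $e\in K$, repetitions being allowed.
\end{lemma}

\begin{proof}
	\emph{Step 1. Every real vector $b\in[0.9m,m]^s$ is a nonnegative combination of the
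	vectors $\one_e$ with $e\in K$.}

	Let $w\in\mathbb R^s$ satisfy $w\cdot\one_e\ge0$ for all $e\in K$. By Farkas' lemma it
	suffices to show $w\cdot b\ge0$. Let $w(u)\le w(v)$ be the two smallest coordinates of $w$,
	put $a=-(w(u)+w(v))/2$, and obtain $w'$ by adding $a$ to every coordinate of $w$. Then
	\[
		w'(u)=-w'(v)\qquad\text{and}\qquad w'(x)\ge w'(v)\ge0\quad\text{for all }x\ne u\,.
	\]
	By Lemma~\ref{lem:graph}\,\ref{it:match} there is a matching with $\lceil5s/18\rceil$ edges
	in $C_{uv}(R)$. It avoids $u$, $v$, and some further vertex $z$. These three vertices
	contribute at least $(-1+0.9+0.9)m\,w'(v)\ge0$ to $w'\cdot b$. Each edge $xy$ of the
	matching satisfies $w'(x)+w'(y)=w'\cdot\one_{(u,v,x,y)}\ge4a$. Hence
	\[
		w'\cdot b\ge0.9m\cdot\frac{5s}{18}\cdot4\max\{a,0\}=sm\max\{a,0\}\ge a\sum_{x\in[s]}b(x)\,,
	\]
	which says that $w\cdot b\ge0$.

	\smallskip
	\emph{Step 2. Every integer vector whose coordinate sum is divisible by four is an integer
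	combination of the vectors $\one_e$ with $e\in K$.}

	Any two vertices $u$, $u'$ are the first coordinates of two members of $K$, and these are
	joined by a chain in $K$. If a step $e,f$ of this chain changes the first coordinate from
	$x$ to~$x'$, then $\one_e-\one_f=\one_x-\one_{x'}$. Summing over these steps we obtain
	$\one_u-\one_{u'}$. Such differences and a single vector $\one_e$ generate all the vectors
	in question.

	\smallskip
	\emph{Step 3. Rounding.}
	By finiteness there is an integer $D=D(s)$ such that, for vectors in $[0,s^4]^s$,
	coefficients in $[-D,D]$ suffice in Step~2. Let $b$ be as in the lemma. As $Ds^4\le0.01m$,
	Step~1 gives reals $\lambda_e\ge0$ with
	\[
		b-D\sum_{e\in K}\one_e=\sum_{e\in K}\lambda_e\one_e\,.
	\]
	The vector $\sum_{e\in K}(\lambda_e-\lfloor\lambda_e\rfloor)\one_e$ is integral, lies in
	$[0,s^4]^s$, and has coordinate sum divisible by four. So it equals
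	$\sum_{e\in K}\mu_e\one_e$ for some integers $\mu_e\ge-D$, and
	$b=\sum_{e\in K}(\lfloor\lambda_e\rfloor+D+\mu_e)\one_e$ is the required representation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fill}]
	Let $Q=V_1\times\dots\times V_s$ have pattern $R$, and let $e=(e_1,e_2,e_3,e_4)$ and $f$ be
	the types of $p$ and $p'$. Some chain from $e$ to $f$ has at least two and at most $s^4$
	terms. We write it out and apply Fact~\ref{fact:lift}, choosing distinct vertices of $W$
	that begin with $p$ and end with $p'$. This proves~\ref{it:short}.

	For~\ref{it:long} let $r\in\{0,1,2,3\}$ be the residue of $|W|$ modulo four. By
	Lemma~\ref{lem:core}\,\ref{it:sym} the rotation $e'=(e_{r+1},\dots,e_4,e_1,\dots,e_r)$ lies
	in $K(R)$. Take a shortest chain from $e'$ to $f$ that visits every member of $K(R)$, write
	it out, and put $e_1,\dots,e_r$ in front. The result is a walk from $e$ to $f$ whose number
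	of vertices is congruent to $|W|$ modulo four and bounded in terms of $s$.

	Let $b(i)$ be $|W\cap V_i|$ minus the number of visits of this walk to $i$. By
	Lemma~\ref{lem:sum} we have $b=\sum_{g\in K(R)}c_g\one_g$ with integers $c_g\ge0$. For each
	$g\in K(R)$ insert $c_g$ further copies of $g$ next to one of its occurrences in the chain.
	The walk still leads from $e$ to $f$, and now it visits every $i\in[s]$ exactly
	$|W\cap V_i|$ times. Fact~\ref{fact:lift} turns it into a path from $p$ to $p'$ with vertex
	set~$W$.
\end{proof}

\section{Cover lemma}\label{sec:cover}

It remains to find the blocks. Almost perfect covers by blow-ups were obtained
in~\cite{Lang,LSband,LSblow} by other means. Our argument is an instance of the method of
conditional expectations.

\begin{prop}[Cover lemma]\label{prop:cover}
	Given Setup~\ref{setup}, there are vertex-disjoint blocks which together miss at most
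	$13\eta n$ vertices of $H$.
\end{prop}

\begin{proof}
	Let $\cB\subseteq V^s$ be the set of tuples that are not connectable.
	Lemma~\ref{lem:sample} for $r=s$ and $r=2s$ and Markov's inequality give
	$|\cB|\le(\eta+10\eta)n^s$. For nonempty $U\subseteq V$ put
	\[
		\Phi(U)=\frac{|\cB\cap U^s|}{|U|^{s-1}}\,.
	\]
	This is roughly the number of vertices that would end up in tuples from $\cB$ if we split
	$U$ into $s$-tuples at random. We remove boxes one at a time, and whenever we fail to get
	a block, a drop of $\Phi$ pays for the lost vertices.

	\begin{claim}\label{clm:step}
		Every $U\subseteq V$ with $|U|\ge\eta n$ has a subset $S$ of size $sm$ such that
		\begin{enumerate}[label=\alabel]
			\item\label{it:good} $S$ is the vertex set of a block and
			$\Phi(U\setminus S)\le\Phi(U)+\eta|S|$,
			\item\label{it:bad} or $\Phi(U\setminus S)\le\Phi(U)+\eta|S|-|S|$.
		\end{enumerate}
	\end{claim}

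	\begin{proof}
		Let $u=|U|$ and $\beta=|\cB\cap U^s|/u^s$, so that $\Phi(U)=\beta u$. For $v\in U$ set
		\[
			d(v)=u^{1-s}\,\bigl|\{(\bx,i)\in(\cB\cap U^s)\times[s]\colon x_i=v\}\bigr|\,.
		\]
		These numbers lie in $[0,s]$ and have average $s\beta$. Below, implied constants depend
		only on $s$ and $m$. If $S\subseteq U$ has size $sm$, then only $O(u^{s-2})$ tuples in
		$U^s$ have more than one entry in $S$, whence
		\[
			|\cB\cap(U\setminus S)^s|=u^{s-1}\Bigl(\beta u-\sum_{v\in S}d(v)+O(1/u)\Bigr)\,.
		\]
		Dividing by $(u-sm)^{s-1}=u^{s-1}\bigl(1-(s-1)sm/u+O(1/u^2)\bigr)$ we obtain
		\begin{equation}\label{eq:change}
			\Phi(U\setminus S)-\Phi(U)=\sum_{v\in S}\bigl((s-1)\beta-d(v)\bigr)+O(1/u)\,.
		\end{equation}
		With $\chi$ denoting the indicator function of $\cB$, define $h\colon U^s\to\mathbb R$ by
		\[
			h(\bx)=s\chi(\bx)+\sum_{i=1}^s\bigl((s-1)\beta-d(x_i)\bigr)\,.
		\]
		This function has average $0$ and is at least $-s^2$. So $h(\bx)\le\eta$ holds for a
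		proportion of at least $\eta/(s^2+\eta)$ of all $\bx\in U^s$. Among these tuples discard
		the $O(u^{s-1})$ with a repeated entry, and classify the others by $H(\bx)$ and
		$\chi(\bx)$. The density of the largest class is bounded away from zero in terms of $s$,
		so by Theorem~\ref{thm:box} it contains an $m$-box~$Q$.

		No element of $Q$ has a repeated entry. Hence the sides of $Q$ are disjoint, and
		$S=V(Q)$ can be partitioned into $m$ tuples belonging to $Q$. Let $\chi_Q$ be the common
		value of $\chi$ on $Q$. Summing $h$ over these $m$ tuples and using~\eqref{eq:change}
		we get
		\[
			\chi_Q|S|+\Phi(U\setminus S)-\Phi(U)\le\eta m+O(1/u)\le\eta|S|\,.
		\]
		If $\chi_Q=0$, then $Q$ is a block and~\ref{it:good} holds. Otherwise~\ref{it:bad} holds.
	\end{proof}

	Starting with $U=V$, remove sets given by Claim~\ref{clm:step} until fewer than $\eta n$
	vertices remain. As $\Phi$ is nonnegative, the steps of type~\ref{it:bad} remove at most
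	$\Phi(V)+\eta n\le12\eta n$ vertices in total. All other removed vertices are covered by
	disjoint blocks.
\end{proof}

\section{The proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	We may assume Setup~\ref{setup}. Apply Proposition~\ref{prop:cover} and note that
	$13\eta\le s^{-8}$. After discarding some blocks we have vertex-disjoint blocks
	$Q_1,\dots,Q_t$ such that the set $Z=\{z_1,\dots,z_N\}$ of uncovered vertices satisfies
	\[
		n/s^8\le N\le2n/s^8\,.
	\]
	In particular, $n/(2sm)\le t\le n/(sm)\le N$. Continue the list of blocks periodically to
	$Q_1,\dots,Q_N$ and put $Q_{N+1}=Q_1$. Among $Q_1,\dots,Q_N$ every block occurs at least
	once and at most $q=\lceil N/t\rceil\le5m/s^7$ times. Since $qL\le5m/s^2$, we have
	\begin{equation}\label{eq:budget}
		\frac m{50}+L+3qL\le\frac m{20}\,.
	\end{equation}

	\smallskip
	\emph{Connecting the blocks.}
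	We construct disjoint paths $P_1,\dots,P_N$, each with at least eight and at most $L$
	vertices, such that $P_j$ leads from a port of $Q_j$ to a port of $Q_{j+1}$ and
	$V(P_j)\cap Z=\{z_j\}$. At step $j$ call a block \emph{crowded} if at least $m/50$ of its
	vertices lie on $P_1,\dots,P_{j-1}$. Let $X_j$ consist of $Z$, the vertices of these paths,
	and the vertices of all crowded blocks other than $Q_j$ and $Q_{j+1}$. We obtain $P_j$ by
	applying Proposition~\ref{prop:con} to $Q_j$, $Q_{j+1}$, $X_j$, and $z_j$.

	Let us check its two assumptions. At most $50NL/m$ blocks are crowded, so
	\[
		|X_j|\le N+NL+50NLs\le\frac{104n}{s^2}\le\frac n{10s}\,.
	\]
	Once a block $Q$ is crowded, it can only be entered by the at most $2q$ paths $P_i$ with
	$Q\in\{Q_i,Q_{i+1}\}$. Thus at every stage, including the end, the paths use at most
	$m/50+L+2qL$ vertices of each block. By~\eqref{eq:budget} the set $X_j$ therefore contains
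	at most $m/20$ vertices from each of $Q_j$ and $Q_{j+1}$, as needed.

	\smallskip
	\emph{Filling the blocks.}
	The $2N$ ports at the ends of $P_1,\dots,P_N$ are pairwise disjoint. Put $P_0=P_N$. For each
	$j\in[N]$ the last port of $P_{j-1}$ and the first port of $P_j$ belong to $Q_j$, and we
	join them by a path $P'_j$ as follows. Fix a block $Q$ and treat the at most $q$ indices
	$j\in[N]$ with $Q_j=Q$ in turn. Each time let $W$ consist of the two ports and of all
	vertices of $Q$ that are not yet on any path. By~\eqref{eq:budget} we have
	$|V(Q)\setminus W|\le m/20$. Use Proposition~\ref{prop:fill}\,\ref{it:short} for all these
	indices but the last, and Proposition~\ref{prop:fill}\,\ref{it:long} for the last one.
	Afterwards every vertex of $Q$ is covered.

	In the cyclic sequence $P'_1,P_1,P'_2,P_2,\dots,P'_N,P_N$ each path ends with the port at
	which the next one begins. There are no other overlaps, and the paths cover $Z$ and all
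	blocks. Glued along the ports, they form a tight Hamiltonian cycle of $H$.
\end{proof}

\end{document}
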